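\documentclass[aps,twocolumn,prd]{revtex4-2}
\usepackage{bm,amssymb,amsmath}
\newcommand{\ord}{{\cal O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Maximal stimulated emission or absorption of gravitons in an unknown wave}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Light which is redirected in step with a gravitational wave exchanges energy with it at first order in the strain, but such an ``optical Weber bar'' has to be timed to the wave. We show that the full transfer of a perfectly timed set-up can be approached for an unknown wave of arbitrary shape, polarization and direction, by steering laser light according to measurements on a part of it. While the transfer grows linearly with the photon number $N$, the worst-case shortfall grows only as $N^{5/6}$. We prove that no combination of lasers, linear optics and feedback has a smaller exponent. For a known direction, non-classical light reaches $N^{2/3}$, which is the limit for any quantum protocol. We also find the optimal exponents for nearly monochromatic waves, and show that the delay line of the original proposal does not enhance the signal.
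\end{abstract}

\maketitle

\section{Introduction}

Resonant particle accelerators grew out of the insight that a weak oscillating field can do a large amount of work, provided that the particle is in the right place at the right time \cite{Lawrence}. Decades later, stochastic cooling extended this control to motion whose phase nobody knows in advance: a pick-up finds out what the beam is doing, and a kicker acts on this information \cite{vanderMeer}.

The exchange of energy with gravitational waves poses a similar problem. A stationary detector exchanges energy only at second order in the tiny strain $h$ \cite{Grafe}. This is the regime of absorption by interferometers \cite{Ma} and of the proposals for counting gravitons \cite{Tobar,Loughlin}. A first-order effect needs a detector which moves in step with the wave, such as the circulating wave packet of Braginsky and Menskii \cite{Menskii}, see also \cite{Budker}.

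Sch\"utzhold \cite{Schutzhold} has shown that a light pulse of energy $E$, switched between two perpendicular directions whenever $\dot h$ changes sign, emits or absorbs the energy
\begin{equation}
\label{ideal}
W_0=\frac E2\int_0^Tdt\,|\dot h|\,,
\end{equation}
which may amount to very many gravitons. However, this presupposes a wave of known direction and polarization, and perfect timing. Recently, He, Ma and Xu \cite{He} have proposed to synchronize the switching by feedback, based on the estimated frequency and phase of the wave, and have studied this set-up as a tool for parameter estimation.

Here we also employ feedback, but we drop the assumption that the wave is described by a few parameters. Our question is this: How much energy can light exchange with an \emph{arbitrary unknown} wave, if the light needed for finding out about the wave is included in the budget $E$?

We assume only an upper bound $|\ddot h|\leq A$. For $N$ photons of frequency $\Omega$, we find that the expected transfer $W$ obeys
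\begin{equation}
\label{main}
\frac{ETv_*}{60}\leq\sup_h\,(W_0-W)\leq50\,ETv_*\,,
\end{equation}
where ($\hbar=c=1$)
\begin{equation}
\label{vstar}
v_*=\left(\frac{A^2\delta}{\Omega}\right)^{1/3}.
\end{equation}
The upper bound holds for an explicit scheme, the lower bound for every scheme using the same kind of light. For laser light, we have $\delta=1/\sqrt N$, and the direction of the wave may be unknown as well. For arbitrary quantum states and a known direction, we have $\delta=1/N$. Hence $W/W_0$ tends to unity for every waveform as $N$ grows.

To the best of our knowledge, neither bound has been obtained before. A related trade-off between learning and extracting work has been studied for copies of an unknown quantum state \cite{Lumbreras}.

\section{Gravitational waves}

We use transverse-traceless coordinates,
\begin{equation}
ds^2=dt^2-(\delta_{ij}+h_{ij})\,dx^idx^j\,,
\end{equation}
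in which heavy, freely falling mirrors do not move. As in \cite{Schutzhold}, the optical paths are folded into a region much smaller than the gravitational wavelength. The strain is then a matrix $h(t)$, and we keep only its first order in the Hamiltonian and in optical phases.

For symmetric matrices we use the norm $|h|^2={\rm tr}(h^2)/2$. For a plane wave from any direction, $\dot h$ has the eigenvalues $v,0,-v$ with $v=|\dot h|$. A polarization $p$ is a matrix with eigenvalues $1,0,-1$. For propagation along $z$, the polarizations are the unit vectors in the plane spanned by $p_+={\rm diag}(1,-1,0)$ and the usual $p_\times$.

The condition $|\ddot h|\leq A$ means that $\dot h$ has the Lipschitz constant $A$. It admits bursts, chirps and irregular signals alike.

\section{Electromagnetic waves}

In the WKB approximation, a photon moving along the unit vector $\bm n$ has the frequency $\Omega(1-\bm n\cdot h\cdot\bm n/2)$. For narrow-band light in modes $k$ with number operators $\hat N_k$, this gives
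\begin{equation}
\label{Hamiltonian}
\hat H=\hat H_0(t)-\hat S_{h(t)}\,,\quad
\hat S_p=\frac\Omega2\sum_k(\bm n_k\cdot p\cdot\bm n_k)\,\hat N_k\,.
\end{equation}
The part $\hat H_0$ is independent of $h$. It contains free propagation, mirrors, switches, sources, detectors with their phase references, and the memory of a controller. The sum runs over the light exposed to the wave, with total photon number $\hat N$.

The energy handed over to the wave is
\begin{equation}
\label{transfer}
W=\int_0^Tdt\,\av{\hat S_{\dot h(t)}}\,.
\end{equation}
We demand $\av{\hat N}\leq N=E/\Omega$ at all times and for all waveforms. Then the integrand cannot exceed $Ev/2$, and this value is reached by light moving along the top eigenvector of $\dot h$. Thus Eq.~\eqref{ideal} is the optimum for a known wave of any polarization. We discuss emission; for absorption, one uses the lowest eigenvector instead.

Let us distinguish three kinds of set-up, each with a number $\delta$.

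(i) \emph{Passive optics}, $\delta=1$. Light in an arbitrary state is sent through linear, possibly lossy elements, which are switched on a fixed schedule.

(ii) \emph{Laser light with feedback}, $\delta=1/\sqrt N$. Only coherent states are injected into such elements, but any measurement may be made on light which has been coupled out. The outcomes control the later settings. Given the record of outcomes, the remaining light is coherent, and we require its mean photon number to be at most $N$.

(iii) \emph{Arbitrary quantum protocols}, $\delta=1/N$. All states and operations are allowed, subject to $\hat N\leq2N$. Some cap of this kind is needed, since otherwise one could use a huge energy with a small probability.

\section{Response of the light}

All our limits follow from one inequality. Let us add $\lambda B(t)p$ to the waveform. For any observable $\hat O$, the Kubo formula \cite{Kubo} reads
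\begin{equation}
\label{Kubo}
\partial_\lambda\av{\hat O(t)}=-i\int^tds\,B(s)\,\av{[\hat S_p(s),\hat O(t)]}\,.
\end{equation}
This is exact for every $\lambda$ if the Heisenberg operators are taken at that $\lambda$. Measurements are described by unitary couplings to the memory, so we may take the total state $\psi$ to be pure. We abbreviate
\begin{equation}
q_p=\frac1N\sum_k(\bm n_k\cdot p\cdot\bm n_k)^2\av{\hat N_k}\leq1\,.
\end{equation}

In case (i), the mode operators evolve linearly. Hence $\hat S_p(s)=\hat a^\dagger\Sigma_s\hat a$, where $\hat a$ collects all input modes and $\Sigma_s$ is a Hermitian matrix. Likewise, $\hat S_{p'}(t)=\hat a^\dagger\Sigma'_t\hat a$, and the commutator of the two is $\hat a^\dagger[\Sigma_s,\Sigma'_t]\hat a$. We have $\av{\hat a^\dagger\Sigma_s^2\hat a}=\Omega^2Nq_p(s)/4$. By the Cauchy--Schwarz inequality, the modulus of the expected commutator is therefore at most $\Omega^2N\sqrt{q_p(s)q_{p'}(t)}/2$.

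In case (ii), entries of the record are never changed once they are written. Thus any function of the record up to time $s$ commutes with $\hat S_{p'}(t)$ for $t>s$. This allows us to subtract the conditional mean $\hat M$ from $\hat S_p(s)$ inside the commutator. The Poisson statistics of coherent states give
\begin{align}
\|(\hat S_p-\hat M)\psi\|^2&=\Omega^2Nq_p/4\,,\label{shot}\\
\|\hat S_{p'}\psi\|^2&\leq\Omega^2N(N+1)q_{p'}/4\,.
\end{align}

In case (iii), the Cauchy--Schwarz inequality for the commuting $\hat N_k$ and $\hat N\leq2N$ give $\|\hat S_p\psi\|^2\leq\Omega^2N^2q_p/2$.

In the last two cases we use $|\av{[\hat X,\hat Y]}|\leq2\|\hat X\psi\|\|\hat Y\psi\|$. For $N\geq1$ and $s<t$, all three cases can then be summarized as
\begin{equation}
\label{key}
\left|\av{[\hat S_p(s),\hat S_{p'}(t)]}\right|
\leq\frac{E\Omega}{\delta}\sqrt{q_p(s)\,q_{p'}(t)}\,.
\end{equation}

As a first consequence, we integrate Eq.~\eqref{Kubo} along the waveforms $\lambda h$ from $\lambda=-1$ to $1$. This gives
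\begin{equation}
\label{blind}
\frac{|W[h]+W[-h]|}{2}\leq W_0\,\frac{2\Omega}{\delta}\int dt\,|h|\,,
\end{equation}
where the integral covers the entire exposure. For $\Omega=10^{15}\,{\rm s}^{-1}$, $h=10^{-22}$ and one millisecond, a passive set-up thus retains at most $\ord(10^{-10})$ of $W_0$ after averaging over the phase of the wave. Neither additional pulses nor non-classical input states change this.

As a second consequence, let $\hat O$ be any final read-out of a laser set-up, with standard deviation $\Delta O$. Equations~\eqref{Kubo} and \eqref{shot} yield, for the waveforms $\lambda h$,
\begin{equation}
\label{snr}
\frac{|\partial_\lambda\av{\hat O}|}{\Delta O}\leq\sqrt N\,\Omega\int dt\,|h|\,.
\end{equation}
This is a form of the known quantum limit on detection \cite{Energetic,Tsang}. It does not contain the time for which the light is stored after the wave has passed.

At this point we disagree with Ref.~\cite{Schutzhold}, where the frequency shift $\Delta\Omega$ is expected to build up a growing phase in a subsequent delay line. The wave number is shifted together with the frequency. After a path length $L$, the phase is therefore $\Delta\Omega\,(t-L)$, and $t-L$ is confined to the pulse duration. For $N=10^{16}$ and the above values, Eq.~\eqref{snr} gives a signal-to-noise ratio of order $10^{-2}$ instead of $10$. The energy transfer~\eqref{ideal} is not affected, and our scheme makes no use of such a delay.

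\section{Steered wave packets}

We divide time into slots $[t_j,t_{j+1}]$ with $t_j=j\tau$. At the beginning of slot $j$, the controller holds an estimate $u_j$ of the matrix $\dot h$ and chooses a fraction $0<f_j\leq1/2$. The main pulse, with $(1-f_j)N$ photons, is sent back and forth along the top eigenvector $\bm n_j$ of $u_j$. The remaining photons form six equal pilot pulses along the six axes $\bm\nu_a$ through the vertices of an icosahedron.

For traceless symmetric $h$, these axes satisfy
\begin{equation}
\sum_a\bm\nu_a\bm\nu_a^T=2\cdot\bm1\,,\quad
\sum_a(\bm\nu_a\cdot h\cdot\bm\nu_a)\,\bm\nu_a\bm\nu_a^T=\frac45\,h\,.
\end{equation}
By the first relation, the pilots exchange no net energy, so the emitted power is
\begin{equation}
\label{power}
\dot W=\frac E2\,(1-f_j)\,\bm n_j\cdot\dot h\cdot\bm n_j\,.
\end{equation}

At the end of the slot, pilot $a$ has acquired the phase $\Omega\tau\,\bm\nu_a\cdot\bar h_j\cdot\bm\nu_a/2$, where $\bar h_j$ is the slot average of $h$. Homodyne detection returns an unbiased value $\varphi_a$ with variance $6/(4f_jN)$. By the second relation,
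\begin{equation}
y_j=\frac{5}{2\Omega\tau}\sum_a\varphi_a\left(\bm\nu_a\bm\nu_a^T-\tfrac13\bm1\right)
\end{equation}
is an unbiased estimate of $\bar h_j$, given the past. A phase error common to all pilots drops out. Each matrix in brackets has squared norm $1/3$, so the conditional error is
\begin{equation}
\label{noise}
\av{|y_j-\bar h_j|^2}\leq\frac{C\delta^2}{f_j\,\Omega^2\tau^2}\,,
\end{equation}
with $C=75/4$. Only Eqs.~\eqref{power} and \eqref{noise} are used below.

The loop is closed by setting $u_j=(y_{j-1}-y_{j-2})/\tau$. It is started two slots before $t=0$, with $u_{-2}=u_{-1}=0$.

Without noise, $u_j$ is an average of $\dot h$ over the two preceding slots, centered at $t_{j-1}$. It thus differs from $\dot h(t)$ in slot $j$ by at most $2A\tau$. The errors of different slots have zero conditional mean and are therefore uncorrelated. For $d=|u_j-\dot h(t)|$, we obtain
\begin{equation}
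\label{error}
\av{d^2}\leq4A^2\tau^2+\frac{C\delta^2}{\Omega^2\tau^4}
\left\langle\frac1{f_{j-1}}+\frac1{f_{j-2}}\right\rangle.
\end{equation}

Next we need the cost of a wrong direction, $\Lambda=v-\bm n_j\cdot\dot h\cdot\bm n_j$. Let $\gamma$ be the angle between $\bm n_j$ and the top eigenvector $\bm n$ of $\dot h$. The spectrum of $\dot h$ implies $\Lambda\geq v\sin^2\gamma$. On the other hand, $\bm n_j$ is optimal for $u_j$, so
\begin{equation}
\Lambda\leq{\rm tr}\left[(u_j-\dot h)(\bm n_j\bm n_j^T-\bm n\bm n^T)\right]\leq2d\sin\gamma\,.
\end{equation}
Together these give $\Lambda\leq\min(2d,4d^2/v)$. Equation~\eqref{power} then yields
\begin{equation}
\label{shortfall}
\dot W_0-\dot W\leq\frac E2\left[f_jv+\min\left(2d,\frac{4d^2}{v}\right)\right].
\end{equation}

The first term is the price of the pilots, and the second is the price of ignorance. A strong wave makes pilots expensive, but it also tolerates a larger error $d$. We exploit this by adapting the fraction,
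\begin{equation}
\label{choice}
\frac1{f_j}=2+\frac{|u_j|}{w}\,,\quad w=A\tau\,,\quad
\tau^3=\frac{\sqrt C\,\delta}{\Omega A}\,.
\end{equation}
With $U_j=\av{|u_j|}$, Eq.~\eqref{error} becomes
\begin{equation}
\av{d^2}\leq8w^2+w\,(U_{j-1}+U_{j-2})\,.
\end{equation}

The noise now feeds back on itself, and we have to show that it does not run away. Let $v_j=v(t_j)$, so that $|v_j-v_{j-1}|\leq w$. We claim that $U_j\leq2v_j+5w$, which is trivial for the first two slots. If it holds for $j-1$ and $j-2$, then
\begin{equation}
\av{d^2}\leq4wv_j+24w^2\leq(v_j+5w)^2\,.
\end{equation}
Hence $U_j\leq v_j+\av{d^2}^{1/2}\leq2v_j+5w$, which completes the induction.

Within slot $j$ we have $v_j\leq v+w$, and thus $\av{d^2}\leq4wv+28w^2$. For $v\leq8w$ this gives $\av d\leq8w$, and for $v\geq8w$ it gives $\av{d^2}/v\leq8w$. In both cases,
\begin{equation}
\av{\min(d,d^2/v)}\leq8w\,.
\end{equation}

It remains to bound $f_jv$. If $d\leq v/2$, then $|u_j|\geq v/2$ and $f_jv\leq2w$. Otherwise, $f_jv\leq v/2\leq\min(d,2d^2/v)$. The bracket in Eq.~\eqref{shortfall} is therefore at most $2w+6\min(d,d^2/v)$, whose mean is at most $50w$. We arrive at
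\begin{equation}
\label{upper}
W_0-W\leq25\,ETw=25\,C^{1/6}ETv_*\,.
\end{equation}
For $C<64$, this is the upper bound in Eq.~\eqref{main}. It holds for every admissible waveform, polarization and direction.

Since $f_j\leq1/2$, half of the photons never have to be replaced. They can be kept as a single pulse, whose lasting frequency shift $\Delta\Omega/\Omega=-W_0/E+\ord(Tv_*)$ records the exchange on average. Finite pulse lengths and electronic delays of order $\tau$ lengthen the lag in the first term of Eq.~\eqref{error}, which changes only the numerical constants.

\section{Non-classical photon states}

Weak pilot pulses would waste the advantage of non-classical light, because its phase error falls with the inverse photon number. It is better to let all the light serve both purposes. Here we take the wave to propagate along $z$, with unknown shape and polarization.

We use two pulses, each with the amplitudes $\psi_n\propto\sin[\pi(n+1)/(N+2)]$ for $n=0,\dots,N$ photons. This respects both conditions on $\hat N$. A canonical phase measurement on such a pulse returns $\varphi+\xi$, where the distribution of $\xi$ does not depend on the true phase $\varphi$ and obeys \cite{Berry}
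\begin{equation}
\av{e^{i\xi}}=\kappa=\cos\frac{\pi}{N+2}\,.
\end{equation}
Thus $\sin(\varphi+\xi)/\kappa$ is an unbiased estimate of $\sin\varphi\simeq\varphi$. Its error is at most $|e^{i\xi}-\kappa|/\kappa$, which has the mean square $\kappa^{-2}-1\leq\pi^2/N^2$.

In slot $j$, the two pulses travel along $\bm n_j$ rotated about $z$ by $\pm\chi/2$, where $\cos\chi=1-f_j$. They couple to $h_\parallel\cos\chi\pm h_\perp\sin\chi$, where $h_\parallel=\bm n_j\cdot h\cdot\bm n_j$ and $h_\perp$ is the orthogonal polarization component. Adding their powers gives Eq.~\eqref{power} again.

The sum and difference of their phases determine both components of $\bar h_j$, with a mean square error of at most
\begin{equation}
\frac{2\pi^2}{N^2\Omega^2\tau^2}\left(\frac1{\cos^2\chi}+\frac1{\sin^2\chi}\right)
\leq\frac{6\pi^2}{f_jN^2\Omega^2\tau^2}\,.
\end{equation}
Here we used $\cos^2\chi\geq f_j/2$ and $\sin^2\chi\geq f_j$. This is Eq.~\eqref{noise} with $\delta=1/N$ and $C=6\pi^2<64$, so the upper bound in Eq.~\eqref{main} follows as before.

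\section{Optimality}

Could a cleverer protocol, for example with a quantum memory, do better? To rule this out, we hide small random bumps in the waveform, as in Assouad's method in statistics \cite{Tsybakov}. We divide time into cells of length $\ell$ and define, within each cell,
\begin{equation}
\label{bump}
B(t)=\frac{b\ell}{\pi}\sin^2\frac{\pi t}{\ell}\,.
\end{equation}
This bump has the slope $\dot B=b\sin(2\pi t/\ell)$, the area $b\ell^2/(2\pi)$, and $|\ddot B|\leq2\pi b/\ell$.

Take any background $g(t)p_+$ with $|\ddot g|\leq A/2$, and add $\lambda_jBp_+$ in cell $j$, with independent random signs $\lambda_j=\pm1$. We choose
\begin{equation}
\ell=\frac{4\pi b}{A}\,,\quad b=\frac{v_*}{(32\pi)^{1/3}}\,.
\end{equation}
Then the total waveform is admissible, and the area of each bump is $\delta/(4\Omega)$.

Consider a time $t$ in cell $j$. The state does not depend on later signs, and we keep the earlier ones fixed. Integrating Eqs.~\eqref{Kubo} and \eqref{key} from $\lambda_j=-1$ to $1$ shows that the two values of $\av{\hat S_{p_+}(t)}$ differ by at most $E/2$. Each of them is at most $E/2$ in modulus.

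Averaged over $\lambda_j$, the emitted power is therefore at most $E|\dot g|/2+E|\dot B|/4$, whereas the ideal power is at least $E|\dot B|/2$. We also average over a uniformly random offset of the cells, which replaces $|\dot B|$ by $2b/\pi$. The mean shortfall in power is then at least $Eb/(2\pi)-E|\dot g|/2$, and it is never negative.

Let $T_b$ be the total time in $[0,T]$ during which $|\dot g|\leq b/(2\pi)$. Since a bound on the average must hold for at least one realization, every protocol meets an admissible waveform with
\begin{equation}
\label{lower}
W_0-W\geq\frac{Eb}{4\pi}\,T_b\,.
\end{equation}
For $g=0$ we have $T_b=T$, and $4\pi(32\pi)^{1/3}<60$ gives the lower bound in Eq.~\eqref{main}. It holds even if the direction and polarization are revealed in advance.

\section{Nearly monochromatic waves}

The worst case above is a wave at the edge of detectability. For waves close to a sinusoid $h_{\rm s}(t)$ with amplitude $h_0$ and frequency $\omega$, one can do better. We set $A=2h_0\omega^2$, let $T$ be a whole number of half-periods, and introduce
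\begin{equation}
\beta=\frac{\Omega h_0}{\omega\,\delta}\,.
\end{equation}
For laser light, $\beta$ is of the order of the limit~\eqref{snr} for one half-period. We consider the cases (ii) and (iii) with $\beta\geq16$. The schemes below use $h_0$ and $\omega$ only to set $\tau$ and $f_j$, and they never use the phase of the wave.

First, let the wave have the fixed polarization $p_+$, as in \cite{Schutzhold}, with $|\dot h-\dot h_{\rm s}|\leq h_0\omega\beta^{-1/3}$. No pilots are needed now. In each slot, all the light moves along $x$ or $y$ according to the sign of $u_j$, and its own phase provides $y_j$.

The phase error is bounded by a random variable which has the same distribution in every slot and an r.m.s.\ value of at most $\pi\delta/2$. For case (iii), we use the state above with $N\to2N$. Hence $d\leq Y$, where the distribution of $Y$ is independent of time and
\begin{equation}
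\av{Y^2}^{1/2}\leq2A\tau+\frac{2\pi\delta}{\Omega\tau^2}=(4+2\pi)\,h_0\omega\beta^{-1/3}
\end{equation}
for $\omega\tau=\beta^{-1/3}$.

A wrong sign requires $v\leq Y$ and costs the power $Ev$. For a given $Y$, the total time with $v\leq Y$ is at most $T[Y/(h_0\omega)+\beta^{-1/3}]$. Thus $W_0-W=\ord(ETh_0\omega\beta^{-2/3})$.

Conversely, we apply Eq.~\eqref{lower} with $gp_+=h_{\rm s}$. Then $b=h_0\omega(8\pi\beta)^{-1/3}$ and $T_b\geq Tb/(\pi^2h_0\omega)$, which gives a lower bound of the same order. The optimal worst-case loss is therefore
\begin{equation}
\label{linear}
1-W/W_0\asymp\beta^{-2/3}\,,
\end{equation}
where $\asymp$ denotes upper and lower bounds with numerical constants.

Second, let $h_{\rm s}$ be circularly polarized, $\dot h_{\rm s}=v_0m(t)$, where $v_0=h_0\omega$ and the polarization $m$ rotates at the rate $\omega$. We admit waves along $z$ with $|\dot h-\dot h_{\rm s}|\leq v_0\beta^{-1/4}$, so that $v_0/2\leq v\leq3v_0/2$. For $f_j=\beta^{-1/2}$ and $\omega\tau=\beta^{-1/4}$, Eq.~\eqref{error} gives $\av{d^2}\leq(16+2C)v_0^2\beta^{-1/2}$. Equation~\eqref{shortfall} then yields a relative loss $\ord(\beta^{-1/2})$.

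This larger loss is unavoidable, because light moving in the optimal direction is blind to small rotations of the polarization. To prove this, we add $\lambda_jBp$ in cell $j$, where $p$ is orthogonal to $m$ at the center of the cell. The $\lambda_j$ are now independent and uniform in $[-1,1]$. We take $\theta=\omega\ell\leq1$ and $b=v_0\theta/(2\pi)$, which keeps $|\ddot h|\leq A$. An overbar will denote the average over all $\lambda_j$.

With $D=1-2\overline{\av{\hat S_m}}/E\geq0$, the mean shortfall in one cell is
\begin{equation}
\label{cell}
R=\int dt\left[\frac E2(\bar v-v_0)+\frac{Ev_0}2D-\dot B\,\overline{\lambda_j\av{\hat S_p}}\right].
\end{equation}
Let $m_\perp$ be the rotating polarization which is orthogonal to $m$ and equals $p$ at the center of the cell. Then $|p-m_\perp|\leq\theta/2$.

For the first term, we split $\dot h$ into its components $a_\parallel$ and $a_\perp$ along $m$ and $m_\perp$. They obey $\bar a_\parallel=v_0$ and
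\begin{equation}
v-a_\parallel=\frac{a_\perp^2}{v+a_\parallel}
\geq\frac{\lambda_j^2\dot B^2\cos^2(\theta/2)}{2(v_0+b)}
\geq\frac{\lambda_j^2\dot B^2}{4v_0}\,.
\end{equation}
So the first term contributes at least $Ev_0\ell\theta^2/(192\pi^2)$.

For the last term, we integrate by parts, $\overline{\lambda F}=\overline{(1-\lambda^2)\partial_\lambda F}/2$, and insert Eqs.~\eqref{Kubo} and \eqref{key}. Using $B|\dot B|\leq b^2\ell/\pi$ for any pair of times and $(\int dt\sqrt{q_p})^2\leq\ell\int dt\,q_p$, we bound its modulus by
\begin{equation}
\frac{E\Omega b^2\ell^2}{4\pi\delta}\int dt\,\bar q_p
=\frac{Ev_0}{2}\,\frac{\beta\theta^4}{8\pi^3}\int dt\,\bar q_p\,.
\end{equation}
For any direction $\bm n$, we have $(\bm n\cdot m\cdot\bm n)^2+(\bm n\cdot m_\perp\cdot\bm n)^2\leq1$. This implies
\begin{equation}
(\bm n\cdot p\cdot\bm n)^2\leq4(1-\bm n\cdot m\cdot\bm n)+\theta^2/2\,,
\end{equation}
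and hence $\bar q_p\leq4D+\theta^2/2$. Thus the light can respond to the bump only to the extent that it is misaligned.

Now we choose $\theta^4=\pi/(12\beta)$, for which $b\leq v_0\beta^{-1/4}$ as required. The terms in Eq.~\eqref{cell} containing $D$ then have a non-negative sum, and the rest gives $R\geq Ev_0\ell\theta^2/(384\pi^2)$. Complete cells cover at least half of $[0,T]$. Summing over them, we find the optimal worst-case loss
\begin{equation}
\label{circular}
1-W/W_0\asymp\beta^{-1/2}\,.
\end{equation}

\section{Experimental parameters}

The constants in Eq.~\eqref{main} are not optimized, and the upper bound becomes informative only for very large $\beta$. For realistic numbers, we therefore evaluate the $x$--$y$ scheme exactly, for laser light and a sinusoid of polarization $p_+$ with random phase.

Let now $\theta=\omega\tau$ and $s=\sin(\theta/2)/(\theta/2)$. The estimate $u_j$ is Gaussian, with mean $s^2\dot h(t_{j-1})$ and variance $2/(N\Omega^2\tau^4)$. Writing $\dot h(t_{j-1})=h_0\omega\sin\phi$, its expected sign is ${\rm erf}(\sqrt{2z}\sin\phi)$, where $z=2\beta^2\sin^4(\theta/2)$. The change of $h$ during slot $j$ is $s\,\theta h_0\sin(\phi+3\theta/2)$.

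We average the product of these two over $\phi$ and integrate by parts. In terms of modified Bessel functions, the ratio of the averaged transfers is
\begin{equation}
\label{efficiency}
\frac{W}{W_0}=s\cos\frac{3\theta}{2}\,\sqrt{\frac{\pi z}{2}}\,e^{-z}\left[I_0(z)+I_1(z)\right].
\end{equation}
For small $\beta$, this is linear in $\beta$, which is the best scaling allowed by Eq.~\eqref{blind}.

As an example, take $E=10\,$J at a wavelength of $1064\,$nm, comparable to the energy stored in LIGO. A wave with $h_0=10^{-21}$ at $100\,$Hz, similar to the first one observed \cite{LIGO}, gives $\beta\approx21$. With $\theta=0.4$, i.e., slots of $0.64\,$ms, Eq.~\eqref{efficiency} yields $W/W_0\approx0.73$. This corresponds to about $10^{11}$ gravitons per half-period, without any timing information. For an exposure of $M$ half-periods, Eq.~\eqref{blind} limits every passive set-up to $W/W_0\lesssim10^{-8}M$.

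The exchange can be verified directly with a second pulse of the same energy, which follows the same switching commands and is stored throughout. For an r.m.s.\ pulse duration $\sigma$, its frequency shift displaces an orthogonal temporal mode by $\sqrt N\sigma\Delta\Omega$. Homodyne detection of that mode has the signal-to-noise ratio
\begin{equation}
2\sqrt N\sigma|\Delta\Omega|\approx2\beta\,\omega\sigma M\,\frac{W}{W_0}\,,
\end{equation}
which is of order ten for $\omega\sigma=0.05$ and $M=10$.

These estimates include shot noise only. A real device would also have to cope with losses, switching noise and the recoil of mirrors of finite mass. The recoil is calculable from the switching record, but it is much larger than the displacement caused by the wave. We have not analyzed these technical problems.

\section{Conclusions and Outlook}

The maximal exchange of gravitons with light does not require prior knowledge of the wave. A vanishing fraction of the light suffices to steer the rest, and Eq.~\eqref{main} gives the unavoidable price up to numerical constants. Near a sinusoid, the relative loss scales as $\beta^{-2/3}$ for linear and as $\beta^{-1/2}$ for circular polarization. Efficient locking sets in at about the optical energy at which a single half-period becomes detectable, and no delay line can lower this threshold.

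We have treated the wave as a classical field, so the conversion of $W$ into a number of gravitons assumes quantization and does not test it, cf.~\cite{Carney}. It remains open to find the sharp constants in Eq.~\eqref{main}, and to reach $\delta=1/N$ when the direction of the wave is unknown as well.

\end{document}
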